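\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{The Merino--Welsh conjecture on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every loopless $2$-connected graph $G$ with $m\geqslant 3$ edges and Euler genus $\gamma$ satisfies
$$T_G(2,0)T_G(0,2)\geqslant 1.001^{m}\,1000^{-\gamma}\,T_G(1,1)^2.$$
Parallel edges are allowed. Thus the multiplicative Merino--Welsh conjecture holds for $2$-connected graphs of Euler genus at most $m/7000$, and each surface carries at most finitely many $2$-connected counterexamples. The main tool is a sharp lower bound on the ratio of forests to spanning trees in an arbitrary graph. It also proves the original conjecture for all connected graphs with $n$ vertices and at most $1.78(n-1)$ edges. The conjecture for all graphs remains open.
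\end{abstract}

\maketitle

\section{Introduction}

Write $\tau(G)=T_G(1,1)$, $\alpha(G)=T_G(2,0)$ and $\alpha^*(G)=T_G(0,2)$, where $T_G$ is the Tutte polynomial. For a connected graph these numbers count spanning trees, acyclic orientations and totally cyclic orientations. The conjecture of Merino and Welsh \cite{MW} says that $\max(\alpha,\alpha^*)\geqslant\tau$ for graphs with no loops or bridges. Conde and Merino \cite{CM} asked for the stronger inequality
\begin{equation}\label{mult}
\alpha(G)\alpha^*(G)\geqslant\tau(G)^2.
\end{equation}

For matroids the situation is now understood. Jackson \cite{Ja} proved that $T(a,0)T(0,a)\geqslant T(1,1)^2$ for $a=3$. The constant was lowered to $2.9243$ in \cite{BCCP2} and to $2.35$ by Csikv\'ari \cite{Cs}. Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP1} showed that the inequality fails for $a<x_0=2.2266\ldots$, and Liu proved that it holds at $x_0$; see Chen and Xie \cite{CX} for an account and a short proof. So a proof of \eqref{mult} must use some property that graphs have and general matroids lack.

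The original conjecture is known for subcubic graphs and planar triangulations \cite{Th}. Inequality \eqref{mult} is known for series--parallel graphs \cite{NR} and chordal graphs \cite{XDX}, among others. Our main result treats all surfaces at once and gives an exponential gap. A \emph{digon} is a pair of parallel edges.

\begin{Th}\label{main}
Let $G$ be a graph of Euler genus $\gamma$ with no loops or bridges. Let $m_0$ be the number of edges lying in blocks other than digons. Then
$$T_G(2,0)T_G(0,2)\geqslant 1.001^{m_0}\,1000^{-\gamma}\,T_G(1,1)^2.$$
\end{Th}

Digon blocks have to be left out, since they give equality in \eqref{mult}. As $1.001^{7000}>1000$, we obtain the following.

\begin{Cor}
Inequality \eqref{mult}, and hence the Merino--Welsh conjecture, holds for every loopless $2$-connected graph with $m$ edges and Euler genus at most $m/7000$. On any fixed surface it has at most finitely many $2$-connected exceptions. For planar graphs it has none, and equality holds only when every block is a digon.
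\end{Cor}

The property of graphs that we use is that they have many forests per spanning tree. Here is the unweighted form of this statement.

\begin{Th}\label{ratio}
Let $G$ be a connected graph with $r+1\geqslant2$ vertices and $m>r$ edges. For $1\leqslant x\leqslant 2m/r-1$ we have
$$\frac{T_G(x,1)}{T_G(1,1)}\geqslant\left(1-\frac{(x-1)r^2}{4m(m-r)}\right)^{-(m-r)}.$$
\end{Th}

The derivative at $x=1$ is the bound of Richman, Shokrieh and Wu \cite{RSW} on forests with two components. The theorem is exponentially sharp. For $d\geqslant3$ and $1\leqslant x\leqslant d-1$, Bencs and Csikv\'ari \cite{BC} showed that along connected $d$-regular graphs of growing girth $T_G(x,1)^{1/|V|}$ tends to $(d-1)\big((d-1)^2/((d-1)^2-x)\big)^{d/2-1}$. So the $|V|$-th roots of the two sides have the same limit.

Thomassen \cite{Th} proved that $\alpha\geqslant\tau$ for sufficiently sparse graphs. The best published density condition is $m\leqslant1.64(n-1)$, due to V\'ali \cite{Va}. We improve it, with no assumption on the genus.

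\begin{Th}\label{sparse}
If $G$ is a connected loopless graph with $n$ vertices and at most $1.78(n-1)$ edges, then $\alpha(G)\geqslant\tau(G)$.
\end{Th}

We do not settle the conjecture for all graphs. Section~\ref{concl} explains what is missing.

\bigskip
\noindent\textbf{Notation.} Graphs may have parallel edges. We write $w^S=\prod_{e\in S}w_e$ and $y(C)=\sum_{v\in C}y_v$. A graph used as a subscript stands for its cycle matroid. Matroid terminology follows \cite{Ox}.

\bigskip
\noindent\textbf{Plan of the paper.}
\begin{itemize}
\item Section~\ref{prelim} introduces weighted evaluations and networks, and lists the results we quote.
\item Section~\ref{sec:lemma} compares forests with spanning trees and proves Theorem~\ref{ratio}.
\item Section~\ref{sec:acyclic} compares acyclic orientations with forests.
\item Sections~\ref{sec:proof} and \ref{sec:sparse} prove Theorems~\ref{main} and \ref{sparse}.
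\item Section~\ref{concl} states a conjecture, and the Appendix lists six numerical evaluations.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Weighted evaluations}
Let $M$ be a matroid on $E$ with rank function $r$. Let $U\subseteq E$ contain each element $e$ independently with probability $p_e$. Put
$$F_M(p)=\PP(U\text{ is independent}),\qquad A_M(p)=\mathbb{E}\,(-1)^{|U|-r(U)},\qquad B_M(c)=\sum_{B\text{ basis}}c^B.$$
Then $\alpha(M)=2^{|E|}A_M(\frac12)$, and $F_M$ is decreasing in each variable. If $e$ is not a loop, then
\begin{equation}\label{dc}
A_M=(1-p_e)A_{M\setminus e}+p_eA_{M/e},\qquad F_M=(1-p_e)F_{M\setminus e}+p_eF_{M/e}.
\end{equation}

A series pair $f,g$ can be merged into one element of probability $p_fp_g$ without changing $A_M$. For a parallel pair, summing over its four subsets gives
\begin{equation}\label{par}
\begin{aligned}
A_M(p)&=(1-2p_fp_g)A_{M\setminus g}(p'),& p'_f&=\frac{p_f+p_g-3p_fp_g}{1-2p_fp_g},\\
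F_M(q)&=(1-q_fq_g)F_{M\setminus g}(q'),& q'_f&=\frac{q_f+q_g-2q_fq_g}{1-q_fq_g},
\end{aligned}
\end{equation}
with the other variables unchanged. If $p_f,p_g\in(0,\frac12]$, then $p'_f\in(0,\frac12]$.

\subsection{Networks}
A \emph{network} is built from the single edge $I$ by series composition $N_1\cdot N_2$ and parallel composition $N_1\parallel N_2$. Its dual $N^*$ is obtained by exchanging the two operations. Let $|N|$ be its number of edges. We attach four numbers $(t,t',a,p)$ to each network. For $I$ they are $(1,1,2,\frac12)$, and in general they are
\begin{align*}
N_1\cdot N_2:&\quad (t_1t_2,\ t_1t_2'+t_1't_2,\ a_1a_2,\ p_1p_2),\\
N_1\parallel N_2:&\quad \Big(t_1t_2'+t_1't_2,\ t_1't_2',\ a_1a_2(1-2p_1p_2),\ \frac{p_1+p_2-3p_1p_2}{1-2p_1p_2}\Big).
\end{align*}
We write $a^*,p^*$ for the numbers $a,p$ of $N^*$. Duality exchanges $t$ and $t'$.

Let $K$ be a connected matroid with at least two elements. \emph{Replacing} an element by a network means carrying out the corresponding series and parallel extensions. Suppose that $M$ arises from $K$ by replacing each $e$ by $N_e$. Then $M^*$ arises from $K^*$ using the networks $N_e^*$. Undoing the extensions one at a time gives
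\begin{equation}\label{expand}
\tau(M)=B_K(t/t')\prod_e t_e',\qquad \alpha(M)=A_K(p)\prod_e a_e,\qquad \alpha^*(M)=A_{K^*}(p^*)\prod_e a^*_e.
\end{equation}
The following family $\mathcal N$ of five networks is closed under duality.
$$\begin{array}{l|cccccc}
N&t&t'&a&p&a^*&p^*\\ \hline
I&1&1&2&1/2&2&1/2\\
D=I\parallel I&2&1&2&1/2&4&1/4\\
P=I\cdot I&1&2&4&1/4&2&1/2\\
X=D\cdot D&4&4&4&1/4&14&5/14\\
Y=P\parallel P&4&4&14&5/14&4&1/4
\end{array}$$

\subsection{Surfaces}
For a graphic matroid $M$, let $\gamma(M)$ be the least Euler genus of a graph representing it. This number does not increase under minors or under series and parallel extensions. It is additive over direct sums, since the Euler genus of a graph is the sum of the Euler genera of its blocks. A connected graph has a cellular embedding of minimum Euler genus. See \cite{MT} for the last two facts.

\begin{Lemma}\label{surface}
Let $H$ be cellularly embedded in a surface of Euler genus $g$, let $H^\dagger$ be the dual graph, and let $K$ be the cycle matroid of $H$. For $q\in[0,1]^E$ and positive $c$ we have
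$$F_{K^*}(q)\geqslant F_{H^\dagger}(q),\qquad B_{K^*}(c)\leqslant 1000^g\,B_{H^\dagger}(c)\prod_e\Big(1+\frac{c_e}{1000}\Big).$$
\end{Lemma}

\begin{proof}
A cut of either graph has all degrees even in the other. So a forest of $H^\dagger$ contains no nonempty cut of $H$, and is independent in $K^*$. This gives the first inequality.

Likewise, a spanning tree of $H$ contains no nonempty cut of $H^\dagger$, so its complement contains a spanning tree of $H^\dagger$. By Euler's formula exactly $g$ edges are left over. It remains to note that $\sum_{|S|=g}c^S\leqslant1000^g\prod_e(1+c_e/1000)$.
\end{proof}

\subsection{Stable polynomials}
A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We use three standard facts, surveyed in \cite{Wa}.
\begin{itemize}
\item[(S1)] If $L$ is real symmetric, then $\det(L+\operatorname{diag}z)$ is stable.
\item[(S2)] The operator $1-w\partial_u\partial_v$ with $w\geqslant0$ maps a multiaffine stable polynomial to a stable one or to zero \cite{LS}. So does fixing a variable at a real value.
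\item[(S3)] A multiaffine stable polynomial $Q$ satisfies $\partial_uQ\,\partial_vQ\geqslant Q\,\partial_u\partial_vQ$ at every real point \cite{Br}.
\end{itemize}

\section{The main lemma}\label{sec:lemma}

Give the edges of a graph $G$ positive weights $w_e$, and put $Z_G(w)=\sum_{S\text{ forest}}w^S$. Let $\PP_G$ be the law of a random forest chosen with probability proportional to $w^S$. We write $u\lr v$ if $u$ and $v$ lie in the same component of this forest.

\begin{Lemma}\label{three}
For any three vertices $u,v,o$ we have
$$\PP_G(u\lr v\lr o)^2\leqslant\PP_G(u\lr v)\,\PP_G(u\lr o)\,\PP_G(v\lr o).$$
\end{Lemma}

Gladkov \cite{Gl} proved an inequality of this shape, with a larger constant, for percolation. The identity \eqref{fermion} below is an operator form of the fermionic formula for forests in \cite{CJSSS}. Leake and Li \cite{LL} also use a stable polynomial to study correlations in random forests.

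\begin{proof}
We may assume that the three vertices are distinct and that $G$ has no loops. Let $L$ be the weighted Laplacian. By the matrix-forest theorem, $\det(L+\operatorname{diag}z)=\sum_Sw^S\prod_Cz(C)$, where $S$ runs over forests and $C$ over the components of $S$. We claim that
\begin{equation}\label{fermion}
\prod_{e=ij}(1-w_e\partial_i\partial_j)\,\det(L+\operatorname{diag}z)=\sum_Sw^S\prod_C\big(z(C)-|C|+1\big).
\end{equation}
Indeed, a set $R$ of edges acts nontrivially on the term of $S$ only if its $2|R|$ ends lie in distinct components of $S$. In that case $S\cup R$ is a forest with at most one edge of $R$ in each component. A component containing such an edge contributes $-1$ in place of $z(C)$, and there are $|C|-1$ choices for the edge. This proves \eqref{fermion}.

Put $z=1+y$, and set $y_i=0$ for $i\notin\{u,v,o\}$. By (S1) and (S2), the polynomial
$$Q(y_u,y_v,y_o)=\mathbb{E}\prod_C(1+y(C))$$
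is stable. Let $\pi_{ij}=\PP_G(i\lr j)$ and $\pi=\PP_G(u\lr v\lr o)$. The coefficient of $y_iy_j$ in $Q$ is $1-\pi_{ij}$. The coefficient of $y_uy_vy_o$ is $1-\pi_{uv}-\pi_{uo}-\pi_{vo}+2\pi$, and the other four coefficients are $1$. Hence
$$\partial_uQ\,\partial_vQ-Q\,\partial_u\partial_vQ=\pi_{uv}(1+y_o)^2-2\pi(1+y_o)y_o+\pi_{uo}\pi_{vo}y_o^2.$$
By (S3) this is nonnegative for all real $y_o$. Therefore $\pi^2\leqslant\pi_{uv}\pi_{uo}\pi_{vo}$.
\end{proof}

For an edge $e=uv$ define
$$\sigma_e=\PP_{G-e}(u\lr v)^{1/2},\qquad \psi_e=\frac{2w_e(1-\sigma_e)}{1+2w_e(1-\sigma_e)}.$$
The next lemma is an analogue for forests of Foster's theorem on effective resistances.

\begin{Lemma}\label{foster}
If $G$ is connected and has $r+1$ vertices, then $\sum_e\psi_e\leqslant r$.
\end{Lemma}

\begin{proof}
Fix a root $o$. For an edge $e$ at $u$, let $\varphi(u,e)$ be the probability, given $u\lr o$, that the path from $u$ to $o$ starts with $e$. These numbers sum to $1$ at each $u\neq o$ and vanish at $o$. Loops have $\psi_e=0$. So it is enough to show that $\varphi(u,e)+\varphi(v,e)\geqslant\psi_e$ for each non-loop $e=uv$.

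Write $w=w_e$, and let $\theta_u$, $\theta_v$ and $\pi$ be the probabilities of $u\lr o$, $v\lr o$ and $u\lr v\lr o$ in $G-e$. Forests containing $e$ correspond to forests of $G-e$ that separate $u$ from $v$. Thus
$$\varphi(u,e)=\frac{w(\theta_v-\pi)}{\theta_u+w(\theta_u+\theta_v-2\pi)},$$
and symmetrically for $v$. Put $\theta=(\theta_u+\theta_v)/2$, $h=(\theta_v-\theta_u)/2$, $b=\theta-\pi$ and $W=\theta+2wb$. Since $G$ is connected, $W>|h|$. We get
$$\varphi(u,e)+\varphi(v,e)=\frac{w(b+h)}{W-h}+\frac{w(b-h)}{W+h}=\frac{2w(bW+h^2)}{W^2-h^2}\geqslant\frac{2wb}{\theta+2wb}.$$
Lemma~\ref{three} gives $\pi\leqslant\sigma_e\sqrt{\theta_u\theta_v}\leqslant\sigma_e\theta$. Hence $b\geqslant(1-\sigma_e)\theta$, and the right side is at least $\psi_e$.
\end{proof}

We now integrate this inequality. Call a pair $(w,s)$ \emph{admissible} if $w>0$ and $0\leqslant s<2w/(1+2w)$. For such a pair put
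\begin{equation}\label{cJ}
\begin{gathered}
\eta=\frac{s^2}{4w(1-s)},\qquad \xi=\frac{s(2-s)}{4w(1-s)-s^2},\\
c(w,s)=w(1-\eta)e^{\xi},\qquad J(w,s)=(1+w)(1-\eta)e^{s\xi}.
\end{gathered}
\end{equation}

\begin{Th}\label{mainlemma}
Let $G$ be a connected graph with an admissible pair $(w_e,s_e)$ on each edge. Put $c_e=c(w_e,s_e)$ and $q_e=w_e/(1+w_e)$. Then
$$B_G(c)\leqslant F_G(q)\prod_eJ(w_e,s_e).$$
\end{Th}

\begin{proof}
Define
$$\Phi(w,s)=s\log w-(1-s)\log(1-\eta),\qquad \chi(w,s)=1-\frac{4w(1-s)^2}{4w(1-s)-s^2}.$$
Direct differentiation gives
$$w\,\partial_w\Phi=\chi,\qquad \partial_s\Phi=\log c(w,s),\qquad s\log c(w,s)-\Phi=\log\frac{J(w,s)}{1+w}.$$
With $k=s/(2w(1-s))$ we have $\chi=wk(2-k)/(1+wk(2-k))$. It follows that $\nu=\partial_s\chi$ is positive at admissible pairs, where $k<1$. Taking $k=1-\sigma_e$, it also follows that the probability of $e$ lying in the random forest is
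$$\frac{w_e(1-\sigma_e^2)}{1+w_e(1-\sigma_e^2)}=\chi(w_e,\psi_e).$$
Moreover $\chi$ is concave in $s$ on $[0,2w/(1+2w)]$. This is because $1-\chi$ is the square of an affine function divided by a positive concave function.

Keep each $s_e$ fixed. We have $w\,\partial_w\log c=\nu>0$, and $c(w,s)/w\to1$ as $w\to\infty$. So for $\ell\geqslant0$ we can define $w_e(\ell)\geqslant w_e$ by
$$\log c(w_e(\ell),s_e)=\log c_e+\ell.$$
Then $\frac{d}{d\ell}\log w_e(\ell)=1/\nu_e$, where $\nu_e=\nu(w_e(\ell),s_e)$. Let $G$ have $r+1$ vertices. By concavity and Lemma~\ref{foster}, applied with the weights $w(\ell)$,
\begin{align*}
\frac{d}{d\ell}\Big(\log Z_G(w(\ell))-\sum_e\Phi(w_e(\ell),s_e)\Big)
&=\sum_e\frac{\chi(w_e(\ell),\psi_e)-\chi(w_e(\ell),s_e)}{\nu_e}\\
&\leqslant\sum_e(\psi_e-s_e)\leqslant r-\sum_es_e.
\end{align*}
As $\ell\to\infty$ we have $\log w_e(\ell)=\ell+\log c_e+o(1)$. Consequently
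$$\log Z_G(w(\ell))=r\ell+\log B_G(c)+o(1),\qquad \Phi(w_e(\ell),s_e)=s_e(\ell+\log c_e)+o(1).$$
When we integrate from $0$ to $\ell$, the terms linear in $\ell$ cancel. In the limit we obtain
\begin{equation}\label{integrated}
\log B_G(c)\leqslant\log Z_G(w)+\sum_e\big(s_e\log c_e-\Phi(w_e,s_e)\big).
\end{equation}
Since $Z_G(w)=F_G(q)\prod_e(1+w_e)$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
By continuity we may assume that $1<x<2m/r-1$. Then $w=1/(x-1)$ and $s=r/m$ form an admissible pair. Use it on every edge. Inequality \eqref{integrated} becomes
$$Z_G(w)\geqslant\tau(G)e^{m\Phi(w,s)}=\tau(G)\,w^r(1-\eta)^{-(m-r)}.$$
Here $Z_G(w)=w^rT_G(x,1)$ and $\eta=(x-1)r^2/(4m(m-r))$.
\end{proof}

\section{Acyclic orientations and forests}\label{sec:acyclic}

Graphs have at most as many acyclic orientations as forests. We show that the inequality reverses if the forests get slightly larger edge probabilities. Put $\mu=1.26$, so that $\mu^3>2>\mu^2$.

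\begin{Th}\label{convert}
If $M$ is a simple regular matroid and $p\in(0,\frac12]^E$, then $A_M(p)\geqslant F_M(\mu p)$.
\end{Th}

Fix an element $e$ of $M$. Since $M$ is simple and binary, $M/e$ has no loops, and its nontrivial parallel classes are pairs $\{f_i,g_i\}$ that form triangles with $e$. Let $M'$ be the simplification of $M/e$. We denote the element of $M'$ coming from $\{f_i,g_i\}$ by $i$, and call it \emph{merged}.

\begin{Lemma}\label{triangles}
Let $q\in(0,1)^E$ and $y_i=q_{f_i}q_{g_i}/(1-q_{f_i}q_{g_i})$. Then
$$F_{M\setminus e}(q)\geqslant\Big(1+\sum_iy_i\Big)F_{M/e}(q).$$
\end{Lemma}

\begin{proof}
Give each element the weight $w=q/(1-q)$. Let $Z_0$ be the total weight of the independent sets of $M/e$. Let $Z_1$ be the total weight of the independent sets of $M\setminus e$ that span $e$. We must show that $Z_1\geqslant Z_0\sum_iy_i$.

In $M'$ give $i$ the weight $W_i=w_{f_i}+w_{g_i}$, and let the other elements keep their weights. Then $Z_0$ is the total weight of the independent sets of $M'$, and $y_i=w_{f_i}w_{g_i}/(1+W_i)$. Let $Z^{(i)}$ be the total weight of the independent sets of $M'/i$. Let $\mathcal U$ be the family of subsets $U$ of $M'$ that contain exactly one circuit, and call this circuit $C(U)$. Sort the independent sets of $M'$ according to whether they contain $i$, do not span $i$, or span $i$ without containing it. This gives
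$$Z_0=(1+W_i)Z^{(i)}+\frac1{W_i}\sum_{U\in\mathcal U:\ i\in C(U)}W^U.$$
Put $b_i=w_{f_i}/W_i$. Since $y_i/W_i\leqslant b_i(1-b_i)$, we obtain
\begin{equation}\label{twosums}
Z_0\sum_iy_i\leqslant\sum_iw_{f_i}w_{g_i}Z^{(i)}+\sum_{U\in\mathcal U}W^U\sum_{i\in C(U)}b_i(1-b_i).
\end{equation}
The first sum is the weight of the independent sets of $M\setminus e$ that contain both members of some pair. These sets span $e$, and each contains only one full pair.

For the second sum, fix $U\in\mathcal U$ and a binary representation of $M$. A \emph{lift} of $U$ chooses $f_i$ or $g_i$ for each merged $i\in U$. The lifts have total weight $W^U$. In a lift, the vectors lying over $C(U)$ add up to $0$ or to $e$. Changing the choice at one merged element of $C(U)$ changes this sum. Call a lift \emph{good} if the sum is $e$. A good lift is independent in $M\setminus e$, spans $e$, and contains no full pair.

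The circuit $C(U)$ has at most two merged elements. Otherwise, contracting all but three merged elements of $C(U)$ in $M$ would leave three noncoincident triangles through $e$ in rank three. They form a Fano minor, which a regular matroid does not have.

If $C(U)$ has one merged element $i$, the good lifts carry a fraction $b_i$ or $1-b_i$ of the weight. Both are at least $b_i(1-b_i)$. If it has two, say $i$ and $j$, the fraction is
$$b_i(1-b_j)+b_j(1-b_i)\qquad\text{or}\qquad b_ib_j+(1-b_i)(1-b_j).$$
These exceed $b_i(1-b_i)+b_j(1-b_j)$ by $(b_i-b_j)^2$ and $(b_i+b_j-1)^2$, respectively. So the second sum in \eqref{twosums} is at most the total weight of the good lifts. Hence the right side of \eqref{twosums} is at most $Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convert}]
We use induction on $|E|$, the empty matroid being trivial. Put $q=\mu p$, and merge the parallel pairs of $M/e$ by \eqref{par}. For one pair let $\Sigma=p_f+p_g\leqslant1$ and $\Pi=p_fp_g$. Then $q'_f-\mu p'_f$ has the sign of
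$$(\Sigma-2\mu\Pi)(1-2\Pi)-(\Sigma-3\Pi)(1-\mu^2\Pi)=\Pi\,(0.48-0.4124\,\Sigma+0.2772\,\Pi)>0.$$
By induction and monotonicity, $A_{M'}(p')\geqslant F_{M'}(\mu p')\geqslant F_{M'}(q')$. Therefore
$$\frac{A_{M/e}(p)}{F_{M/e}(q)}\geqslant\prod_i\frac{1-2p_{f_i}p_{g_i}}{1-q_{f_i}q_{g_i}}=\prod_i\Big(1-\Big(\frac2{\mu^2}-1\Big)y_i\Big)\geqslant1-(\mu-1)\sum_iy_i.$$
In the last step we used that the factors lie in $[0,1]$ and that $2/\mu^2\leqslant\mu$. Induction also gives $A_{M\setminus e}(p)\geqslant F_{M\setminus e}(q)$. By \eqref{dc} and Lemma~\ref{triangles},
\[
A_M(p)-F_M(q)\geqslant(\mu-1)p_e\Big(F_{M\setminus e}(q)-\Big(1+\sum_iy_i\Big)F_{M/e}(q)\Big)\geqslant0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Put $\rho=\alpha\alpha^*/\tau^2$. For a matroid $M$, let $m_0(M)$ count the elements of its components other than $U_{1,2}$. Both $\rho$ and $m_0$ are invariant under duality. We prove that every graphic matroid without loops or coloops satisfies
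\begin{equation}\label{goal}
\rho(M)\geqslant1.001^{m_0(M)}\,1000^{-\gamma(M)}.
\end{equation}
Suppose that $M$ is a counterexample with the least number $m$ of elements. Both sides of \eqref{goal} are multiplicative over components, and they are equal for $U_{1,2}$. So $M$ is connected and $m_0(M)=m\geqslant3$.

\bigskip
\noindent\textbf{Step 1: six networks do not occur.} This step follows the replacement method of Noble and Royle \cite{NR}. They compare a network with one smaller network. We allow a sum of two, and combine them by the Cauchy--Schwarz inequality as in \cite{Ja}.

\begin{Lemma}\label{six}
Neither $M$ nor $M^*$ arises from a connected matroid $K$ with at least two elements by replacing an element $e$ by one of
$$I\cdot D,\quad D\cdot D\cdot D,\quad Y\cdot I,\quad Y\cdot D,\quad Y\cdot Y,\quad I\cdot I\cdot I.$$
\end{Lemma}

\begin{proof}
Write $K[N]$ for the result of replacing $e$ by $N$, and put $K[\varnothing]=K\setminus e$. Suppose that $K[N]$ is $M$ or $M^*$. Each matroid $K[N']$ used below is smaller than $M$, and it or its dual is graphic with $\gamma\leqslant\gamma(M)$. So, if it has no loops or coloops, minimality gives
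$$\rho(K[N'])\geqslant1.001^{m_0(K[N'])}1000^{-\gamma(M)}.$$

By \eqref{dc} and \eqref{expand}, the numbers $\tau$, $\alpha$ and $\alpha^*$ of $K[N]$ are linear combinations of the pairs
$$(\tau(K/e),\tau(K\setminus e)),\qquad(\alpha(K\setminus e),\alpha(K/e)),\qquad(\alpha^*(K/e),\alpha^*(K\setminus e)).$$
The coefficient vectors are $(t,t')$, $a(1-p,p)$ and $a^*(1-p^*,p^*)$. They are listed in Table~\ref{repl}.

\begin{table}[h]
$$\begin{array}{l|ccc|l}
N&\tau&\alpha&\alpha^*&(N_i;\,k_i,\lambda_i,\lambda_i^*)\\ \hline
\varnothing&(0,1)&(1,0)&(0,1)&\\
I&(1,1)&(1,1)&(1,1)&\\
P&(1,2)&(3,1)&(1,1)&\\
X&(4,4)&(3,1)&(9,5)&\\ \hline
I\cdot D&(2,3)&(3,1)&(3,3)&(I;1,0.8,1.3),\ (P;1,0.6,1.7)\\
D\cdot D\cdot D&(8,12)&(7,1)&(27,19)&(X;1,0.8,1.28),\ (P;4,1.2,14)\\
Y\cdot I&(4,8)&(23,5)&(3,3)&(P;4,7,3)\\
Y\cdot D&(8,12)&(23,5)&(9,5)&(I\cdot D;4,7,7/3)\\
Y\cdot Y&(16,32)&(171,25)&(9,5)&(P;16,49,7)\\
I\cdot I\cdot I&(1,3)&(7,1)&(1,1)&(P;1,1.4,0.75),\ (\varnothing;1,2.4,0.5)
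\end{array}$$
\caption{Coefficient vectors and replacements.}\label{repl}
\end{table}

In a graph, identifying two vertices creates no new acyclic orientations and destroys no totally cyclic ones. Hence $\alpha(K\setminus e)\geqslant\alpha(K/e)\geqslant0$ and $\alpha^*(K/e)\geqslant\alpha^*(K\setminus e)\geqslant0$, whether $K$ is graphic or cographic. So in the columns $\alpha$ and $\alpha^*$, a vector $(u,v)$ gives at least as large a value as $(u',v')$ whenever $u\geqslant u'$ and $u+v\geqslant u'+v'$. Using this, one reads off from each of the last six rows that
\begin{gather*}
\tau(K[N])=\sum_ik_i\,\tau(K[N_i]),\qquad \alpha(K[N])\geqslant\sum_i\lambda_i\,\alpha(K[N_i]),\\
\alpha^*(K[N])\geqslant\sum_i\lambda_i^*\,\alpha^*(K[N_i]),\qquad\lambda_i\lambda_i^*\geqslant1.01\,k_i^2.
\end{gather*}
The Cauchy--Schwarz inequality now gives $\rho(M)\geqslant1.01\min_i\rho(K[N_i])$.

If $N_i\neq\varnothing$, then $K[N_i]$ is connected and has at least $\max(2,m-6)$ elements, so $m_0(K[N_i])\geqslant m-8$. Since $1.01>1.001^8$, we get \eqref{goal} in the first five cases. We also get it for $I\cdot I\cdot I$ if every component of $K\setminus e$ has at least three elements, since then $K\setminus e$ has no loops or coloops and $m_0(K\setminus e)=m-3$.

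Finally, let $N=I\cdot I\cdot I$, and suppose that $K\setminus e$ has a component $C$ with at most two elements. Then $C$ is a coloop or a copy of $U_{1,2}$. As $K$ is connected, $C\cup\{e\}$ is a cocircuit of $K$. Removing the element of $C$ from a basis of $K\setminus e$ therefore gives a basis of $K/e$. This map is at most two-to-one, so $\tau(K/e)\geqslant\tau(K\setminus e)/2$. Consequently
$$\tau(K[N])\leqslant\tfrac75\tau(K[P]),\qquad\alpha(K[N])\geqslant2\alpha(K[P]),\qquad\alpha^*(K[N])=\alpha^*(K[P]).$$
Thus $\rho(M)\geqslant\frac{50}{49}\rho(K[P])$, and again \eqref{goal} holds. Every case contradicts the choice of $M$.
\end{proof}

\noindent\textbf{Step 2: the core.} Choose a connected matroid $K$ with at least two elements such that $M$ arises from $K$ by replacing each $e$ by some $N_e\in\mathcal N$. One choice is $K=M$. We take $K$ with as few elements as possible.

Suppose first that $K=U_{1,2}$. Then $m\leqslant8$. Up to duality, \eqref{expand} leaves the following cases.
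$$\begin{array}{c|cccccccc}
&I,D&I,X&D,D&D,P&D,X&D,Y&X,X&X,Y\\ \hline
\tau&3&8&4&5&12&12&32&32\\
\alpha&2&6&2&6&6&18&14&46\\
\alpha^*&6&18&14&6&46&14&146&46
\end{array}$$
In each of them $\rho\geqslant4/3>1.001^8$. So $K$ has at least three elements.

Suppose next that $K$ has a series pair $e,f$. Then $M$ arises from the connected matroid $K/f$, with the network $N_e\cdot N_f$ at $e$. This network is a series composition of at least two factors from $\{I,D,Y\}$, and their order does not affect the matroid. By the minimality of $K$, it is neither $I\cdot I$ nor $D\cdot D$. So two or three of its factors form one of the networks of Lemma~\ref{six}, which is impossible. The same argument for $M^*$ excludes parallel pairs.

Thus $K$ and $K^*$ are simple. As $K$ is a minor of $M$, it is the cycle matroid of a connected graph $H$ with a cellular embedding of Euler genus at most $\gamma(M)$.

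\bigskip
\noindent\textbf{Step 3: the estimate.} We use the admissible pairs of Table~\ref{values} in the Appendix. Assign row~1 to $I$, row~2 to $D$, row~3 to $P$, and row~4 to $X$ and $Y$. Let $\Lambda=2$ for $I$, and $\Lambda=1.26$ for the other four networks. For every $N\in\mathcal N$ the assigned pair satisfies
$$\frac{w}{1+w}\geqslant\mu p,\qquad c(w,s)\geqslant\Lambda\frac{t}{t'}.$$
Let $J_e$ and $J_e^*$ be the values of $J$ assigned to $N_e$ and $N_e^*$.

By \eqref{expand}, Theorem~\ref{convert} for $K$, and Theorem~\ref{mainlemma} for $H$,
$$\alpha(M)\geqslant F_H(\mu p)\prod_ea_e\geqslant B_K(\Lambda t/t')\prod_e\frac{a_e}{J_e}.$$
For $\alpha^*$ we apply Theorem~\ref{convert} to $K^*$ and Theorem~\ref{mainlemma} to $H^\dagger$. Together with both parts of Lemma~\ref{surface}, this gives
\begin{align*}
\alpha^*(M)&\geqslant F_{H^\dagger}(\mu p^*)\prod_ea^*_e\geqslant B_{H^\dagger}(\Lambda t'/t)\prod_e\frac{a_e^*}{J_e^*}\\
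&\geqslant1000^{-\gamma(M)}B_{K^*}(\Lambda t'/t)\prod_e\frac{a^*_e}{J_e^*\,\big(1+\Lambda_et_e'/(1000\,t_e)\big)}.
\end{align*}
Pair each basis of $K$ with its complement. The Cauchy--Schwarz inequality and \eqref{expand} yield
$$B_K(\Lambda t/t')\,B_{K^*}(\Lambda t'/t)\geqslant B_K(t/t')^2\prod_e\frac{\Lambda_et'_e}{t_e}=\tau(M)^2\prod_e\frac{\Lambda_e}{t_et'_e}.$$
Altogether,
$$\rho(M)\geqslant1000^{-\gamma(M)}\prod_e\frac{a_ea_e^*\Lambda_e/(t_et'_e)}{J_eJ_e^*\,\big(1+\Lambda_et_e'/(1000\,t_e)\big)}.$$
The factor belonging to $e$ is at least
\begin{align*}
\frac{8}{2.821^2\cdot1.002}&>1.003>1.001&&\text{if }N_e=I,\\
\frac{5.04}{3.282\cdot1.527\cdot1.00252}&>1.003>1.001^2&&\text{if }N_e\in\{D,P\},\\
\frac{4.41}{2.082^2\cdot1.00126}&>1.016>1.001^4&&\text{if }N_e\in\{X,Y\}.
\end{align*}
So it always exceeds $1.001^{|N_e|}$. Since $\sum_e|N_e|=m$, the matroid $M$ satisfies \eqref{goal}. This contradiction proves Theorem~\ref{main}.\qed

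\section{Sparse graphs}\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $G$ have $m$ edges, and let $H$ be its underlying simple graph. Let $k_e$ be the multiplicity in $G$ of an edge $e$ of $H$. Then $\tau(G)=B_H(k)$ and $\alpha(G)=\alpha(H)$.

Assign row~5 of Table~\ref{values} to $e$ if $k_e=1$, and row~6 if $k_e=2$. If $k_e\geqslant3$, take $w=2.79k_e$ and $s=0$, so that $c=w$ and $J=1+w$. In all cases
$$\frac{w}{1+w}\geqslant\frac\mu2,\qquad c\geqslant2.79\,k_e,\qquad J\leqslant2\cdot1.777^{k_e}.$$
Theorems~\ref{convert} and \ref{mainlemma} give
$$\alpha(G)\geqslant2^{|E(H)|}F_H(\mu/2)\geqslant2.79^{\,n-1}\,1.777^{-m}\,\tau(G).$$
The result follows because $\log2.79/\log1.777>1.78$.
\end{proof}

\section{Concluding remarks}\label{concl}

The embedding was used only through Lemma~\ref{surface}, to apply Theorem~\ref{mainlemma} on the dual side. Steps 1 and 2 and the bound on $\alpha$ work for all graphs. What is missing for the full conjecture is a comparable lower bound on $\alpha^*/\tau$ when the core has genus proportional to its size.

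Such a bound would have to be very accurate. Take a cubic graph of large girth, subdivide each edge of a perfect matching once, and double all edges. A heuristic computation on the infinite tree, which we have not made rigorous, gives $\rho\approx1.002^m$ for the resulting graph with $m$ edges. This suggests that the base $1.001$ in Theorem~\ref{main} is of the right order for general graphs, and that the dependence on the genus can be dropped.

\begin{Conj}
There is a $\delta>0$ such that every loopless $2$-connected graph $G$ with $m\geqslant3$ edges satisfies $T_G(2,0)T_G(0,2)\geqslant(1+\delta)^m\,T_G(1,1)^2$.
\end{Conj}

\section{Appendix}

Table~\ref{values} evaluates \eqref{cJ} at six admissible pairs. The entries for $\eta,\xi,c,J$ are rounded. The proofs use only the first three numerical columns and the bounds in the last two.

\begin{table}[h]
$$\begin{array}{c|ccc|cccc|cc}
\text{row}&w&w/(1+w)&s&\eta&\xi&c&J&c\geqslant&J\leqslant\\ \hline
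1&63/37&0.63&0.5&0.07341&0.23769&2.0010&2.8203&2&2.821\\
2&63/37&0.63&0.74&0.30924&0.76226&2.5206&3.2817&2.52&3.282\\
3&63/137&0.315&0.273&0.05573&0.37338&0.6308&1.5264&0.63&1.527\\
4&9/11&0.45&0.54&0.19370&0.64950&1.2631&2.0819&1.26&2.082\\
5&63/37&0.63&0.77&0.37849&0.97279&2.7994&3.5527&2.79&3.553\\
6&37/10&37/47&0.88&0.43604&0.98403&5.5823&6.3012&5.58&6.302
\end{array}$$
\caption{Values of $c(w,s)$ and $J(w,s)$.}\label{values}
\end{table}

\end{document}
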